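\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\title{The Coarea Identity in Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\sloppy

\begin{abstract}
We turn the coarea inequality for maps between metric spaces into an identity. For a Lipschitz map from a measurable set of finite Hausdorff measure in a complete metric space into any metric space, we prove a coarea formula with a pointwise coarea factor, in all real dimensions. For Borel maps on Souslin sets, we show that the integral of the measures of the fibers equals the covering measure of Esmayli and Haj\l{}asz once the null fibers are discarded. We also find all pairs of continuous gauges for which the inequality is true, and all pairs for which the identity is true.
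\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be metric spaces, $E\subset X$, and $0\le t\le s<\infty$. The fibers of a map $f:E\to Y$ will be denoted by $E_y=f^{-1}(y)\cap E$. For Lipschitz $f$, Esmayli and Haj\l{}asz \cite[Theorems~1.1 and~7.1]{EH} proved the coarea inequality in the form
\begin{equation}\label{eEH}
\int_Y^*\HH^{s-t}(E_y)\,d\HH^t(y)\le\Phi^{t,s-t}(f,E)\le c_{s,t}(\Lip f)^t\,\HH^s(E),
\end{equation}
where $c_{s,t}=\omega_{s-t}\omega_t/\omega_s$. They also proved that the integrand is measurable when $X$ is boundedly compact and $E$ is measurable of finite measure. Here $\zeta^p(A)=\omega_p2^{-p}(\diam A)^p$ and
\[
\Phi^{t,s-t}(f,E)=\lim_{\delta\to0^+}\inf\sum_i\zeta^t(f(A_i))\,\zeta^{s-t}(A_i),
\]
with the infimum over countable coverings of $E$ by sets $A_i\subset E$ such that $\diam A_i\le\delta$ and $\diam f(A_i)\le\delta$. The last restriction is absent from \cite{EH}; for uniformly continuous maps it does not affect the limit.

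In this paper we compute the left hand side of \eqref{eEH} exactly. For $x\in E$ let
\begin{equation}\label{eD}
D_tf(x)=\limsup_{U\to x}\ \limsup_{V\to f(x)}
\frac{\HH^s(E\cap U\cap f^{-1}(V))}{\zeta^{s-t}(U)\,\zeta^t(V)}.
\end{equation}
The symbol $U\to x$ means that $U$ is a set containing $x$ and $\diam U\to0$. We define the {\em coarea factor} by $J_tf(x)=1/D_tf(x)$ if $0<D_tf(x)<\infty$, and by $J_tf(x)=0$ otherwise.

\begin{theorem}\label{TA}
Let $X$, $Y$ be any metric spaces, $0\le t\le s<\infty$, and let $f:E\to Y$ be Lipschitz on a set $E\subset X$ with $\HH^s(E)<\infty$. Then $J_tf$ agrees $\HH^s$-a.e.\ on $E$ with a Borel function,
\begin{equation}\label{eA1}
\int_Y^*\HH^{s-t}(E_y)\,d\HH^t(y)\le\int_EJ_tf\,d\HH^s,
\end{equation}
and, with $\Lip f(x)$ denoting the pointwise Lipschitz constant,
\begin{equation}\label{eA2}
J_tf(x)\le c_{s,t}(\Lip f(x))^t\quad\text{for $\HH^s$-a.e.\ $x\in E$.}
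\end{equation}
If $X$ is complete and $E$ is $\HH^s$-measurable, then \eqref{eA1} is an equality. In fact, for every Borel function $\varphi:X\to[0,\infty]$,
\begin{equation}\label{eA3}
\int_Y\Big(\int_{E_y}\varphi\,d\HH^{s-t}\Big)d\HH^t(y)=\int_E\varphi\,J_tf\,d\HH^s,
\end{equation}
and the inner integral is an $\HH^t$-measurable function of $y$.
\end{theorem}

At each point, $J_tf$ is nonzero for at most one value of $t$. Consequently, a single copy of $\HH^s(E)$ bounds the left hand sides of \eqref{eEH} for all $t$ together.

\begin{corollary}\label{CS}
For every $1$-Lipschitz map $f:E\to Y$ between metric spaces and every $s\ge0$,
\[
\sum_{t\in[0,s]}\frac1{c_{s,t}}\int_Y^*\HH^{s-t}(E_y)\,d\HH^t(y)\le\HH^s(E).
\]
\end{corollary}

Another consequence, Corollary~\ref{CD}, answers the question asked in \cite[Remark~7.17]{EH}.

Our second theorem concerns the first inequality in \eqref{eEH}. It requires neither Lipschitz continuity nor finiteness of $\HH^s(E)$. Recall that a metric space is {\em Souslin} if it is empty or a continuous image of $\N^\N$. Every Borel subset of a complete separable metric space is Souslin.

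\begin{theorem}\label{TB}
Let $E$ be a Souslin metric space, $Y$ a metric space, and $0\le t\le s<\infty$. Suppose that $f:E\to Y$ is continuous or, more generally, Borel with separable image. Then $y\mapsto\HH^{s-t}(E_y)$ is $\HH^t$-measurable and
\begin{equation}\label{eB}
\int_Y\HH^{s-t}(E_y)\,d\HH^t(y)=\Phi^{t,s-t}(f,E^+),
\end{equation}
where $E^+$ is the union of the fibers of positive measure $\HH^{s-t}$. If $\HH^t$ is $\sigma$-finite on $f(E)$, then \eqref{eB} also holds with $E$ in place of $E^+$.
\end{theorem}

\begin{remark}
The identity map of $[0,1]^2$, with $s=2$ and $t=1$, shows that $E^+$ cannot always be replaced by $E$. Some regularity of $E$ is also needed. By transfinite induction there is a set $E\subset[0,1]^2$ of outer measure $1$ that meets each vertical line at most once. For $f(x_1,x_2)=x_1$ all fibers are null, while $\Phi^{1,1}(f,E)\ge1$ and $J_1f=1$ a.e. Hence \eqref{eA3} fails without measurability and, taking $X=E$, without completeness.
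\end{remark}

Finally, we determine the Hausdorff measures for which such results are true. A {\em gauge} is a continuous nondecreasing function $g:[0,\infty)\to[0,\infty)$ that vanishes at $0$ and only there. It is {\em doubling} if $\limsup_{r\to0^+}g(2r)/g(r)<\infty$. We write $g(A)=g(\diam A)$ and $g(\varnothing)=0$. For gauges $g,h$ we define $\HH^g$ using the sums $\sum g(A_i)$, and $\Phi^{h,g}$ using the sums $\sum h(f(A_i))g(A_i)$. The set $E^+$ now refers to $\HH^g$.

\begin{theorem}\label{TC}
Let $g$ and $h$ be gauges.
\begin{itemize}
\item[(a)] The inequality
\[
\int_Y^*\HH^g(f^{-1}(y))\,d\HH^h(y)\le\HH^{gh}(X)
\]
holds for all $1$-Lipschitz maps $f:X\to Y$ between metric spaces if and only if $h$ is doubling.
\item[(b)] The identity
\[
\int_Y^*\HH^g(E_y)\,d\HH^h(y)=\Phi^{h,g}(f,E^+)
\]
holds for all $E$, $Y$, $f$ as in Theorem~\ref{TB} if and only if both $g$ and $h$ are doubling.
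\end{itemize}
\end{theorem}

The coarea inequality goes back to Eilenberg. Its general form is due to Federer \cite[2.10.25]{federer} and Davies \cite{davies}, and the proof in \cite{EH} replaces the theorem of Davies by a covering argument of Nazarov. The measure $\Phi$ has its origin in \cite{HKK}. The recent account \cite[Section~8]{EGH} presents the same inequalities \eqref{eEH}. The constant $c_{s,t}$ is attained by the coordinate projections $\ell^n_\infty\to\ell^m_\infty$, so one cannot improve \eqref{eEH} in general by lowering it.

For $0<t<s$, the coarea formulas known to us rely on differentiation. This is the case for Euclidean and rectifiable domains \cite{AK,EGH,federer,karmanova,reichel}, and for Carnot groups \cite{AY,JNV}. For $t=s$ no such structure is needed: \eqref{eB} is then essentially \cite[2.10.10]{federer}, and Magnani \cite{magnani} obtained an area formula whose Jacobian is a density with respect to a Vitali relation. For Cartesian products, related identities for weighted measures were studied by Kelly \cite{kelly}. Measurability of the measure of sections of analytic sets goes back to Dellacherie \cite{del}, see \cite[Remark~1.2]{EH}; here it comes out of the proof of \eqref{eB}. The sufficiency in Theorem~\ref{TC}(a) is known in substance, see \cite{howroyd,kelly} and \cite[Section~7]{zindulka}. For the necessity we adapt to a prescribed gauge the space of Davies and Rogers \cite{DR}, and build a suitable fibration over it.

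\begin{remark}
By uniqueness of densities, $J_tf$ equals the usual Jacobian a.e.\ wherever a classical coarea formula applies. In general it is not comparable to the lower density $\Theta_*^t$ of \cite{EH} (see Section~\ref{SLD}), even if both spaces are Ahlfors regular. Let $X=\{0,1,2\}^\N$ and $Y=\{0,1\}^\N$, with distance $2^{-k}$ between sequences whose longest common prefix has length $k$. Let $s=\log_23$, $t=1$, and let $f$ replace each digit $2$ by $1$. Balls are mapped onto balls, so $\Theta_*^1$ is bounded away from zero. However, $f^{-1}(y)$ is covered by $2^{y_1+\dots+y_k}$ sets of diameter $2^{-k}$. Almost every fiber thus has dimension at most $1/2<s-1$, and $J_1f=0$ a.e.
\end{remark}

The main difficulty lies in Theorem~\ref{TB}. To bound $\Phi$ from above we have to choose efficient coverings of the fibers measurably in $y$. This is easy for compact sets. For Souslin sets, covering a fiber is a coanalytic condition, and the usual selection theorems do not apply to it. We get around this by proving an increasing sets lemma for measurable families of coverings. The use of Ramsey's theorem in that lemma is an idea of Davies \cite{davies}.

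Section~\ref{SP} collects standard tools, and Section~\ref{SI} proves the inequality for gauges. Section~\ref{SF} is devoted to measurable coverings and to a Fubini theorem, from which Theorem~\ref{TB} is deduced in Section~\ref{SB}. Theorem~\ref{TA} and its corollaries are proved in Section~\ref{SA}. The two counterexamples needed for Theorem~\ref{TC} are in Section~\ref{SC}.

\subsection{Notation}
We set $\omega_p=\pi^{p/2}/\Gamma(1+p/2)$, $\zeta^p(\varnothing)=0$ and $0^0=1$. In quotients, $0/0=0$ and $a/0=\infty$ for $a>0$. Open and closed balls are $B(x,r)$ and $\bar B(x,r)$. The pointwise Lipschitz constant is $\Lip f(x)=\limsup_{x'\to x}d(f(x),f(x'))/d(x,x')$, and it is $0$ at isolated points. When integrating over a possibly nonmeasurable set, we regard it as a metric space on its own. A product of two metric spaces carries the maximum metric. The content $\HH^g_\delta$ is defined with sets of diameter at most $\delta$, and $\mathscr H^g_\delta$ with open sets of diameter at most $\delta$. Both increase to $\HH^g$ as $\delta\to0^+$. Finally, $[n]=\{1,\dots,n\}$.

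\section{Preliminaries}\label{SP}

\subsection{Upper integrals and Souslin sets}
Upper integrals satisfy the monotone convergence theorem \cite[Lemma~2.2]{EH}. Since Hausdorff measures are Borel regular,
\[
\int^*u\,d\HH^h=\int_0^\infty\HH^h(\{u>\tau\})\,d\tau.
\]
Thus, if $u$ vanishes outside $f(E)$, its upper integral does not change when $Y$ is replaced by the completion of $f(E)$. If $u$ is measurable on that completion, then it is measurable on $Y$, because the completion of $f(E)$ is a closed subset of the completion of $Y$.

The following facts about complete separable spaces can be found in \cite{kechris}. Borel subsets of Souslin sets, and graphs of Borel maps on Souslin sets, are Souslin. For any finite Borel measure, a Souslin set is the union of a $\sigma$-compact set and a null set. We will also use the Jankov--von Neumann theorem \cite[18.1]{kechris} in the following form.

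\begin{lemma}\label{LJ}
Let $W$, $Y$ be nonempty complete separable spaces, $\nu$ a finite Borel measure on $Y$, and $P\subset W\times Y$ a Souslin set. There is a Borel map $w:Y\to W$ such that $(w(y),y)\in P$ for $\nu$-a.e.\ $y$ in the projection of $P$.
\end{lemma}

\subsection{Covering lemmas}
The first lemma is \cite[Corollary~4.4]{EH}, based on the argument of Nazarov.

\begin{lemma}\label{LN}
Let $B_i$ be closed balls in a metric space, $a_i,b_i\ge0$, and $\chi_A\le\sum_ia_i\chi_{B_i}$. There is a set of indices $I$ such that $A\subset\bigcup_{i\in I}3B_i$ and $\sum_{i\in I}b_i\le8\sum_ia_ib_i$.
\end{lemma}

\begin{lemma}\label{LV}
Let $m$ be a finite Borel measure on a metric space, $a,p>0$, and let $\mathcal F$ be a family of closed sets $U$ with $m(U)>a\zeta^p(U)$. If every point of $A$ lies in members of $\mathcal F$ of arbitrarily small diameter, then a countable disjoint subfamily of $\mathcal F$ covers $\HH^p$-almost all of $A$.
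\end{lemma}

\begin{proof}
Apply the $5r$-covering lemma \cite[Lemma~2.5]{EH} to the members of diameter at most $1$. The resulting disjoint family $\{U_i\}$ is countable and $\sum\zeta^p(U_i)<\infty$. By \cite[Corollary~2.8]{EH}, $\HH^p_\infty(A\setminus\bigcup_iU_i)\le5^p\sum_{i>n}\zeta^p(U_i)$ for every $n$.
\end{proof}

\subsection{Federer density}
For a finite Borel measure $m$ on a separable metric space and $p\ge0$, let
\[
F^p(m,x)=\limsup_{U\to x}\frac{m(U)}{\zeta^p(U)}.
\]
The value is the same whether $U$ runs over open, closed or Borel sets. The definition with open sets shows that $F^p(m,\cdot)$ is Borel. The next result is contained in \cite[2.10.17, 2.10.18]{federer}.

\begin{lemma}\label{LF}
Let $F=F^p(m,\cdot)$ and let $A$ be a Borel set. Then $\HH^p(\{F=\infty\})=0$, and $\HH^p$ is $\sigma$-finite on $\{F>0\}$. If $\HH^p$ is $\sigma$-finite on $A$ and $F<\infty$ on $A$, then $m(A)=\int_AF\,d\HH^p$.
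\end{lemma}

\begin{proof}
For $p=0$ we have $F(x)=m(\{x\})$ and the claim is clear. Let $p>0$ and $0<a<\infty$. If $F<a$ on $A$, then $A$ is the increasing union of the sets $A_k$ of those $x\in A$ for which $m(U)\le a\zeta^p(U)$ whenever $U\ni x$ is open and $\diam U\le1/k$. Since $m(A_k)\le a\mathscr H^p_{1/k}(A_k)$, we get $m(A)\le a\HH^p(A)$. If $F>a$ on $A$, Lemma~\ref{LV} gives $a\HH^p_\delta(A)\le m(O)$ for all open $O\supset A$ and all $\delta>0$, so $a\HH^p(A)\le m(A)$.

The second estimate gives the first two claims. For the last one, apply both estimates to the sets $A\cap\{\lambda^i\le F<\lambda^{i+1}\}$ and let $\lambda\to1^+$. The first estimate also shows that $m(A\cap\{F=0\})=0$.
\end{proof}

\section{The coarea inequality for gauges}\label{SI}

In Sections~\ref{SI}--\ref{SB} we also admit the constant function $1$ as a doubling gauge. It generates the counting measure and accounts for the cases $t=0$ and $t=s$.

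\begin{lemma}\label{LI}
Let $f:E\to Y$ be any map between metric spaces and let $g,h$ be gauges. If $h$ is doubling, or if $\HH^h$ is $\sigma$-finite on $f(E)$, then
\[
\int_Y^*\HH^g(E_y)\,d\HH^h(y)\le\Phi^{h,g}(f,E).
\]
\end{lemma}

We follow the scheme of \cite{EH}, but replace the density theorem by an exhaustion argument of the kind used in \cite{delaware}, which works for all gauges.

\begin{proof}
Let $\Phi^{h,g}(f,E)<M<\infty$. By monotone convergence it suffices to show that $\int^*u\,d\HH^h\le M$ for $u(y)=\min\{\HH^g_{1/n}(E_y),n\}$, $n\in\N$. For each $\delta\le1/n$, a covering $\{A_i\}$ from the definition of $\Phi^{h,g}$ gives numbers $a_i=g(A_i)$ and closed sets $F_i=\overline{f(A_i)}$ with
\begin{equation}\label{eW}
u\le\sum_ia_i\chi_{F_i},\qquad\sum_ia_ih(F_i)<M,\qquad\diam F_i\le\delta.
\end{equation}
Suppose $h$ is doubling. Place each nonempty $F_i$ in a closed ball of radius $\diam F_i$ and apply Lemma~\ref{LN} with $b_i=h(6\diam F_i)$. We get $\HH^h_{6\delta}(\{u>\tau\})\le CM/\tau$, with $C$ independent of $\delta$. So under either hypothesis $\{u>0\}$ has $\sigma$-finite measure, and it is enough to estimate the integral over a Borel set $S$ with $\HH^h(S)<\infty$.

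Given $\eps>0$, choose $\delta\le1/n$ with $\HH^h_\delta(S)\ge\HH^h(S)-\eps^2$. For every Borel set $W\subset S$,
\[
\HH^h_\delta(W)\ge\HH^h_\delta(S)-\HH^h(S\setminus W)\ge\HH^h(W)-\eps^2.
\]
Take a maximal disjoint family of Borel sets $W_j\subset S$ with $\diam W_j\le\delta$ and $\HH^h(W_j)>(1+\eps)h(W_j)$. It is countable, and its union $W$ satisfies
\[
\HH^h(W)\ge(1+\eps)\HH^h_\delta(W)\ge(1+\eps)(\HH^h(W)-\eps^2).
\]
Hence $\HH^h(W)\le\eps(1+\eps)$. By maximality, the sets in \eqref{eW} satisfy $\HH^h(F_i\cap S\setminus W)\le(1+\eps)h(F_i)$. Therefore $\int_S^*u\,d\HH^h\le(1+\eps)(M+n\eps)$, and we let $\eps\to0^+$.
\end{proof}

\section{Measurable coverings and a Fubini theorem}\label{SF}

In this section $X$ and $Y$ are complete and separable, $\nu$ is a finite Borel measure on $Y$, and $g$ is a doubling gauge. For $A\subset X\times Y$ let $A_y=\{x:(x,y)\in A\}$ and
\[
\Psi_\delta(A)=\inf\sum_ig(U_i)\nu(S_i),\qquad\Psi(A)=\lim_{\delta\to0^+}\Psi_\delta(A).
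\]
The infimum is over countable coverings of $A$ by rectangles $U_i\times S_i$, where $U_i$ is open, $\diam U_i\le\delta$, and $S_i$ is Borel. We can cut $S_i$ into Borel pieces of small diameter at no cost. Hence $\Psi$ arises from Carath\'eodory's construction and is a Borel regular outer measure. Note that $\Psi(X\times N)=0$ if $\nu(N)=0$.

\begin{theorem}\label{TF}
If $E\subset X\times Y$ is Souslin, then $y\mapsto\HH^g(E_y)$ is $\nu$-measurable and
\[
\Psi(E)=\int_Y\HH^g(E_y)\,d\nu(y).
\]
\end{theorem}

\subsection{Compact sets}

\begin{lemma}\label{LK}
For every $A\subset X\times Y$ we have $\int_Y^*\HH^g(A_y)\,d\nu\le\Psi(A)$. If $A$ is $\sigma$-compact, the integrand is Borel and equality holds.
\end{lemma}

\begin{proof}
A covering as above gives $\HH^g_\delta(A_y)\le\sum_ig(U_i)\chi_{S_i}(y)$, and the inequality follows by monotone convergence.

For the second claim it suffices to consider compact $A$. Let $u(y)=\mathscr H^g_\delta(A_y)<\infty$. If $u(y)<a$, then $A_y$ has a finite covering by open sets $U_i$ of diameter at most $\delta$ with $\sum g(U_i)<a$. By compactness of $A$, the same sets cover $A_{y'}$ for all $y'$ near $y$. Thus $u$ is upper semicontinuous. Moreover, given $\eps>0$, separability allows us to split each set $\{(j-1)\eps\le u<j\eps\}$ into countably many Borel sets $S$ such that a single covering with $\sum g(U_i)<j\eps$ serves all $y\in S$. The resulting rectangles $U_i\times S$ show that $\Psi_\delta(A)\le\int(u+\eps)\,d\nu$. Now let $\eps\to0^+$ and $\delta\to0^+$.
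\end{proof}

\subsection{An increasing sets lemma}
In this subsection $g(0)=0$. Fix $c$ such that $g(10r)\le cg(r)$ for $0\le r\le1$. Truncating the metric changes neither $\Psi$ nor $\HH^g$, so we assume that $\diam X\le1$. If $\{x_j\}$ is dense in $X$, the map $x\mapsto(d(x,x_j))_j$ identifies $X$ isometrically with a subset of $Z=[0,1]^\N$ with the supremum distance $\|z-w\|$. We call
\[
Q(z,r)=\{w\in Z:\|w-z\|\le r\}
\]
a {\em cube} of radius $r$. Convergence and Borel sets in $Z$ will refer to the {\em product} topology, in which $Z$ is compact. Each of the relations
\[
w\in Q(z,r),\qquad Q(z,r)\cap Q(z',r')\ne\varnothing,\qquad Q(z,r)\subset Q(z',r')
\]
can be checked coordinate by coordinate, and so defines a closed set of parameters.

\begin{definition}
A {\em list} is a sequence $\alpha=(z_i,r_i)_{i\in\N}$ in $Z\times[0,\infty)$. Its cubes are the $Q(z_i,r_i)$, and its cost is $|\alpha|=\sum_ig(r_i)$. A {\em measurable $\delta$-covering} of $A\subset X\times Y$ is a Borel map $y\mapsto\alpha(y)$ into the lists with radii at most $\delta$, such that the cubes of $\alpha(y)$ cover $A_y$ for $\nu$-a.e.\ $y$. We let $C_\delta(A)$ be the infimum of $\int|\alpha(y)|\,d\nu(y)$ over all such maps.
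\end{definition}

The set function $C_\delta$ is monotone and countably subadditive. In its definition we may require all radii to be positive. We may then also require them to be nonincreasing in $i$, since sorting a positive sequence that tends to zero is a Borel operation.

\begin{lemma}\label{LC}
If $0<\delta\le1$, then $C_\delta\le\Psi_\delta$ and $\Psi_{8\delta}\le c\,C_\delta$.
\end{lemma}

\begin{proof}
Given nonempty rectangles $U_i\times S_i$, take $z_i\in U_i$ and $r_i(y)=\chi_{S_i}(y)\diam U_i$. This proves the first inequality.

Conversely, let $(z_i(y),r_i(y))_i$ be a measurable $\delta$-covering of $A$ with positive radii. For $i,j\in\N$ and $\rho$ an integer power of $2$, let $S_{i,j,\rho}$ be the Borel set of those $y$ for which $r_i(y)<\rho\le2r_i(y)$ and $j$ is the first index with $\|x_j-z_i(y)\|<\rho$. For fixed $i$ these sets are disjoint. If $Q(z_i(y),r_i(y))$ meets $X$, then $y$ belongs to one of them, and the part of this cube in $X$ lies in $B(x_j,2\rho)$. That ball has diameter at most $8r_i(y)$. The rectangles $B(x_j,2\rho)\times S_{i,j,\rho}$ thus cover $A$ outside a set $X\times N$ with $\nu(N)=0$, and $\Psi_{8\delta}(A)\le\int\sum_ig(8r_i(y))\,d\nu$.
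\end{proof}

The conclusions of the next lemma do not mention the set that is being covered. They are Borel conditions, and this is what will make a measurable selection possible.

\begin{lemma}\label{LR}
Let $\alpha_n=(z_{n,i},r_{n,i})_i$ be lists with $1\ge r_{n,1}\ge r_{n,2}\ge\dots$ and $\ell=\liminf_n|\alpha_n|<\infty$. After passing to a subsequence, we can find a list $\alpha=(z_i,r_i)_i$ and points $w_i\in Z$ such that:
\begin{itemize}
\item[(a)] $(z_{n,i},r_{n,i})\to(z_i,r_i)$ for each $i$, $|\alpha|\le\ell$, and $|\alpha_n|\le\ell+1$ for all $n$.
\item[(b)] For each $k\in\N$ and all sufficiently large $n$, if a cube of $\alpha_n$ meets a cube of $\alpha_{n+1}$ and both have radii greater than $1/k$, then one of the two is contained in some $Q(w_i,10r_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Compactness and Fatou's lemma give (a). Write $Q_{n,i}=Q(z_{n,i},r_{n,i})$. For each $(i,j)$, color the pairs $n<n'$ according to whether $Q_{n,i}$ meets $Q_{n',j}$. By Ramsey's theorem and a diagonal argument, we may assume that each of these colorings is constant on the pairs $n<n'$ with $n$ large.

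Call an index $i$ {\em tame} if there is a point $w_i$ such that $Q_{n,i}\subset Q(w_i,10r_i)$ for all large $n$. For the other indices choose $w_i$ arbitrarily. Suppose that $r_i,r_j>0$ and that $Q_{n,i}$ meets $Q_{n',j}$ whenever $n'>n\ge n_0$. Let $\rho=\max\{r_i,r_j\}$, and increase $n_0$ so that $r_{n,i},r_{n,j}\le2\rho$ for $n\ge n_0$. Then $\|z_{n,i}-z_{n',j}\|\le4\rho$ for $n'>n\ge n_0$. Hence for $n>n_0$ both $z_{n,i}$ and $z_{n,j}$ are within $8\rho$ of $z_{n_0,i}$, so both $Q_{n,i}$ and $Q_{n,j}$ lie in $Q(z_{n_0,i},10\rho)$. Thus $i$ or $j$ is tame.

Since the radii are sorted,
\begin{equation}\label{eI}
r_{n,i}>1/k\quad\text{implies}\quad i\le(\ell+1)/g(1/k).
\end{equation}
So only finitely many indices are involved in (b), and for large $n$ only those with $r_i>0$. The previous paragraph now gives (b).
\end{proof}

\begin{lemma}\label{LS}
Suppose that $E\subset X\times Y$ has no subset $R$ with $0<\Psi(R)<\infty$. If $A_1\subset A_2\subset\dots\subset E$, $A=\bigcup_nA_n$ and $0<\delta\le1$, then $C_\delta(A)=\lim_nC_\delta(A_n)$.
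\end{lemma}

\begin{proof}
By Lemma~\ref{LC} and the hypothesis,
\begin{equation}\label{eH}
R\subset E\ \text{ and }\ \sup_kC_{1/k}(R)<\infty\quad\text{imply}\quad C_\delta(R)=0.
\end{equation}
We may assume that $\lim_nC_\delta(A_n)<M<\infty$. Choose measurable $\delta$-coverings $\alpha_n$ of $A_n$, with sorted radii and $\int|\alpha_n|\,d\nu<M$. The function $\ell(y)=\liminf_n|\alpha_n(y)|$ satisfies $\int\ell\,d\nu\le M$.

Lemma~\ref{LR} applies at almost every $y$. By Lemma~\ref{LJ}, the subsequence, the list $\alpha(y)=(z_i(y),r_i(y))_i$ and the points $w_i(y)$ can be chosen as Borel functions of $y$. We denote the subsequence again by $\alpha_n(y)$. Since the sets $A_n$ increase, the new $\alpha_n$ is still a measurable $\delta$-covering of $A_n$. From now on we disregard the null set of exceptional points $y$.

\smallskip\noindent{\sc Step 1.} We first prove the weaker estimate
\begin{equation}\label{eWeak}
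C_{10\delta}(A)\le c\lim_nC_\delta(A_n).
\end{equation}
Let $R$ consist of the points $(x,y)\in A$ with $x\notin\bigcup_iQ(w_i(y),10r_i(y))$. Fix $m,k\in\N$, and let $n(y)$ be the least $n\ge m$ for which the implication in Lemma~\ref{LR}(b) holds at $y$. This is a Borel function. If $(x,y)\in R\cap A_m$, then $x$ lies in a cube of $\alpha_{n(y)}(y)$ and in a cube of $\alpha_{n(y)+1}(y)$. By the definition of $R$, one of the two has radius at most $1/k$.

Merge these two lists and replace all radii greater than $1/k$ by $0$. We obtain a measurable $1/k$-covering of $R\cap A_m$, so
\[
C_{1/k}(R\cap A_m)\le2\int(\ell+1)\,d\nu\le2(M+\nu(Y)).
\]
By \eqref{eH} and subadditivity, $C_\delta(R)=0$. Hence $C_{10\delta}(A)\le\int\sum_ig(10r_i(y))\,d\nu\le cM$. This proves \eqref{eWeak}, for every increasing sequence of subsets of $E$ and every $\delta\le1$.

\smallskip\noindent{\sc Step 2.} Let $R'$ consist of the points $(x,y)\in A$ such that $x$ lies in no cube of $\alpha(y)$. Fix $k$. Let $R_m$ be the set of $(x,y)\in R'\cap A_m$ such that, for all $n\ge m$, the point $x$ lies in no cube of $\alpha_n(y)$ of radius greater than $1/k$. These sets increase, and their union is $R'$. Indeed, suppose $x$ lies in such a cube for infinitely many $n$. By \eqref{eI} the same index $i$ occurs infinitely often, and in the limit $x\in Q(z_i(y),r_i(y))$.

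The cubes of $\alpha_m(y)$ of radius at most $1/k$ cover $(R_m)_y$, so $C_{1/k}(R_m)\le M+\nu(Y)$. Applying \eqref{eWeak} to the sequence $R_m$ we get
\[
C_{10/k}(R')\le c\,(M+\nu(Y))\quad\text{for every }k.
\]
By \eqref{eH}, $C_\delta(R')=0$. Therefore $C_\delta(A)\le\int|\alpha|\,d\nu\le M$, which proves the lemma.
\end{proof}

\subsection{Souslin sets}

\begin{lemma}\label{LZ}
If all compact subsets of a Souslin set $E\subset X\times Y$ are $\Psi$-null, then $\Psi(E)=0$.
\end{lemma}

\begin{proof}
Let first $g\equiv1$. If the projection of $E$ to $Y$ had positive measure, then Lemma~\ref{LJ} and Lusin's theorem would give a compact subset of $E$ whose projection has positive measure. This contradicts Lemma~\ref{LK}. So the projection is $\nu$-null, and $\Psi(E)=0$.

Now let $g(0)=0$. If $R\subset E$ and $\Psi(R)<\infty$, take a Borel set $\tilde R\supset R$ of finite measure. The Souslin set $E\cap\tilde R$ is the union of a $\sigma$-compact set and a $\Psi$-null set, so $\Psi(R)=0$. Thus Lemma~\ref{LS} applies to $E$, and we can use Choquet's capacitability argument.

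Suppose that $\Psi(E)>0$. By Lemma~\ref{LC}, $C_\delta(E)>a$ for some $a>0$ and $\delta\le1$. Let $\pi:\N^\N\to E$ be a continuous surjection. Using Lemma~\ref{LS}, choose $n_1,n_2,\dots$ one after another so that
\[
C_\delta(E^k)>a,\quad\text{where}\quad E^k=\pi(\{\sigma:\sigma_1\le n_1,\dots,\sigma_k\le n_k\}).
\]
The compact set $K=\pi(\prod_j[n_j])$ is $\Psi$-null. By outer regularity of $\nu$, it is contained in a union $O$ of open rectangles with $\Psi_\delta(O)<a$. Some $E^k$ is contained in $O$. Otherwise there would be points $\sigma^k\notin\pi^{-1}(O)$ with $\sigma^k_j\le n_j$ for $j\le k$, and a subsequence would converge to a point of $\prod_j[n_j]$ outside $\pi^{-1}(O)$. Hence $a<C_\delta(E^k)\le\Psi_\delta(O)<a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TF}]
Choose a $\sigma$-compact set $F\subset E$ that maximizes $\int\arctan\HH^g(F_y)\,d\nu$; the union of a maximizing sequence will do. Let
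\[
u(y)=\HH^g(F_y),\qquad R=(E\setminus F)\cap(X\times\{u<\infty\}).
\]
The set $R$ is Souslin. If $K\subset R$ is compact, then $\HH^g((F\cup K)_y)=u(y)+\HH^g(K_y)$, so maximality and Lemma~\ref{LK} give $\Psi(K)=0$. By Lemma~\ref{LZ}, $\Psi(R)=0$. Hence $\HH^g(R_y)=0$ a.e., and so $\HH^g(E_y)=u(y)$ a.e. This proves measurability.

If $\int u\,d\nu=\infty$, then $\Psi(E)\ge\Psi(F)=\infty$. Otherwise $X\times\{u=\infty\}$ is $\Psi$-null, and $\Psi(E)=\Psi(F)=\int u\,d\nu$.
\end{proof}

\section{Proof of Theorem~\ref{TB}}\label{SB}

We prove the theorem for arbitrary doubling gauges $g$ and $h$. Let $X$ be the completion of $E$, and replace $Y$ by the completion of $f(E)$. Both spaces are separable, and the graph $\Gamma$ of $f$ is a Souslin subset of $X\times Y$ with $\Gamma_y=E_y$. Put $u(y)=\HH^g(E_y)$.

Let $S\subset Y$ be a Borel set with $\HH^h(S)<\infty$, and let $\nu$ be the restriction of $\HH^h$ to $S$. By Theorem~\ref{TF}, $u$ is $\HH^h$-measurable on $S$. In Carath\'eodory's definition of measurability it suffices to use test sets of finite measure, and each of them lies in such an $S$. Hence $u$ is $\HH^h$-measurable on $Y$.

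Let $\{U_i\times S_i\}$ be a covering of $\Gamma$ as in the definition of $\Psi_\delta$, and let $\eps>0$. Cover $S_i\cap S$ by sets $V_{ij}$ of diameter at most $\delta$ so that
\[
g(U_i)\sum_jh(V_{ij})\le g(U_i)\nu(S_i)+2^{-i}\eps.
\]
The sets $E\cap U_i\cap f^{-1}(V_{ij})$ cover $E\cap f^{-1}(S)$. They and their images have diameters at most $\delta$. It follows that $\Phi^{h,g}(f,E\cap f^{-1}(S))\le\Psi(\Gamma)$, and Theorem~\ref{TF} yields
\begin{equation}\label{eS}
\Phi^{h,g}(f,E\cap f^{-1}(S))\le\int_Su\,d\HH^h.
\end{equation}
By countable subadditivity, \eqref{eS} holds for every Borel set $S$ of $\sigma$-finite measure.

The fibers of $E^+$ and of $E$ have equal measures, so Lemma~\ref{LI} gives
\[
\int_Yu\,d\HH^h\le\Phi^{h,g}(f,E^+)\le\Phi^{h,g}(f,E).
\]
If the integral is infinite, we are done. If it is finite, then $\{u>0\}$ is contained in a Borel set $S$ of $\sigma$-finite measure. Since $E^+\subset f^{-1}(S)$, \eqref{eS} proves \eqref{eB}. If $\HH^h$ is $\sigma$-finite on $f(E)$, we can take $S\supset f(E)$, which proves the last claim.\hfill$\Box$

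\section{The coarea factor}\label{SA}

\subsection{Proof of Theorem~\ref{TA}}
Let $q=s-t$. If $\HH^s(E)=0$, then $J_tf=0$ and everything follows from \eqref{eEH}, so assume that $\HH^s(E)>0$. The value of \eqref{eD} does not change if we use only sets $U\subset E$ and $V\subset f(E)$. We may therefore replace $X$ and $Y$ by the completions of $E$ and $f(E)$, which are separable, and extend $f$ to $X$.

Let $\tilde E\supset E$ be a Borel set of the same measure, and let $\mu$ be the restriction of $\HH^s$ to $\tilde E$. Then $\mu(A)=\HH^s(A\cap E)$ for Borel $A$. By Theorem~\ref{TB} and \eqref{eEH}, the formula
\[
\kappa(A)=\int_Y\HH^q(A\cap\tilde E_y)\,d\HH^t(y)
\]
defines a finite Borel measure $\kappa\ll\mu$. We have to find its density.

Let $m=f_\#\mu$. By the disintegration theorem \cite[17.35]{kechris}, $\mu=\int\mu_y\,dm(y)$, where the probability measures $\mu_y$ depend on $y$ in a Borel way and $\mu_y(\tilde E_y)=1$ for $m$-a.e.\ $y$. Define
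\[
\theta(y)=F^t(m,y),\qquad\vartheta(x)=F^q(\mu_{f(x)},x),
\]
\[
S=\{0<\theta<\infty\},\qquad N=\{\theta=\infty\},\qquad G=f^{-1}(S)\cap\{0<\vartheta<\infty\}.
\]
Fix a countable base $\mathcal U$ of $X$ that is closed under finite unions. The density $\vartheta$ can be computed with sets from $\mathcal U$, so it is Borel. Let
\[
j(x)=\frac1{\theta(f(x))\,\vartheta(x)}\quad\text{for }x\in G,\qquad j(x)=0\quad\text{for }x\notin G.
\]
By Lemma~\ref{LF}, $\HH^t(N)=0$ and $m=\theta\,\HH^t$ on $S$.

\smallskip\noindent{\sc Step 1.} {\em $J_tf=j$ almost everywhere on $E$.}

For a Borel set $U\subset X$ let $m_U(V)=\mu(U\cap f^{-1}(V))$ and $\theta_U=F^t(m_U,\cdot)\le\theta$. If $x\in E$ and $y=f(x)$, the inner limit in \eqref{eD} is at most $\theta_{\bar U}(y)/\zeta^q(U)$ for any $U$, and it equals $\theta_U(y)/\zeta^q(U)$ for open $U$.

The measure $m_U$ has density $y\mapsto\mu_y(U)$ with respect to $m$. On the other hand, $m_U=\theta_U\HH^t$ on $S$ by Lemma~\ref{LF}. Hence for $m$-a.e.\ $y\in S$,
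\[
\theta_U(y)=\theta(y)\mu_y(U)
\]
for all $U$ in the countable algebra generated by $\mathcal U$. Fix such a $y$. Open sets are increasing unions, and closed sets are decreasing intersections, of members of this algebra. As $\theta_U$ is monotone in $U$, we get $\theta_U(y)\ge\theta(y)\mu_y(U)$ for all open $U$, and the opposite inequality for all closed $U$. Therefore
\[
D_tf(x)=\theta(y)\,\vartheta(x)\quad\text{for all }x\in E_y.
\]
This proves the claim on $f^{-1}(S)$.

If $\theta(f(x))=0$, then $D_tf(x)=0$. Finally, for each $U\in\mathcal U$, Lemma~\ref{LF} gives $m_U(N\cap\{\theta_U<\infty\})=0$. So for $\mu$-a.e.\ $x\in f^{-1}(N)$ we have $\theta_U(f(x))=\infty$ whenever $x\in U\in\mathcal U$. Thus $D_tf=\infty$ a.e.\ on $E\cap f^{-1}(N)$. In both cases $J_tf=0=j$.

\smallskip\noindent{\sc Step 2.} {\em $\kappa=j\mu$.}

Let $A\subset\tilde E$ be Borel. Lemma~\ref{LF}, applied to the measures $\mu_y$, yields
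\begin{align*}
\int_Aj\,d\mu&=\int_S\Big(\int_{A\cap G}\frac{d\mu_y}{\vartheta}\Big)d\HH^t(y)\\
&=\int_S\HH^q(A\cap G\cap f^{-1}(y))\,d\HH^t(y)=\kappa(A\cap G).
\end{align*}
It remains to prove that $\kappa(X\setminus G)=0$. Since $\kappa$ is finite, there is a Borel set $T\subset Y$ of $\sigma$-finite measure $\HH^t$ such that $\HH^q(\tilde E_y)<\infty$ for $y\in T$ and $\HH^q(\tilde E_y)=0$ for $\HH^t$-a.e.\ $y\notin T$. The set $X\setminus G$ is covered by
\begin{gather*}
f^{-1}((Y\setminus T)\cup N),\qquad\{\vartheta=\infty\},\\
f^{-1}(T\cap\{\theta=0\}),\qquad f^{-1}(T)\cap\{\vartheta=0\}.
\end{gather*}
The first set is $\kappa$-null by the definition of $\kappa$. So is the second, since it meets every fiber in an $\HH^q$-null set. The third is $\mu$-null by Lemma~\ref{LF} applied to $m$. The fourth is $\mu$-null, because for $y\in T$ the same lemma gives $\mu_y(\tilde E_y\cap\{\vartheta=0\})=0$. As $\kappa\ll\mu$, the claim follows.

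\smallskip\noindent{\sc Step 3.} {\em Conclusion.}

We have $\kappa(X)=\int_EJ_tf\,d\HH^s$, and this gives \eqref{eA1} because $E\subset\tilde E$. Suppose the original space is complete and $E$ is measurable. The completion of $E$ is then its closure, so $\HH^s(\tilde E\setminus E)=0$. By \eqref{eEH}, $\HH^q(\tilde E_y\setminus E_y)=0$ for $\HH^t$-a.e.\ $y$. Hence Step~2 is \eqref{eA3} for characteristic functions, and the general case follows by monotone convergence.

For rational $a>0$ and $k\in\N$, let $P_{a,k}$ be the closure of the set of those $x\in E$ for which $d(f(x),f(x'))\le a\,d(x,x')$ whenever $x'\in E\cap B(x,1/k)$. The map $f$ is $a$-Lipschitz on every subset of $P_{a,k}$ of diameter less than $1/k$. By \eqref{eEH}, $\kappa\le c_{s,t}a^t\mu$ on $P_{a,k}$, so $j\le c_{s,t}a^t$ a.e.\ there. Every $x\in E$ with $\Lip f(x)<a$ lies in some $P_{a,k}$, and \eqref{eA2} follows.\hfill$\Box$

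\begin{proof}[Proof of Corollary~\ref{CS}]
Assume that $\HH^s(E)<\infty$. If $D_tf(x)>0$, the inner limit in \eqref{eD} is positive for some sets $U\ni x$ of arbitrarily small diameter. For the same sets it becomes infinite when $t$ is replaced by $t'\in(t,s]$, so $D_{t'}f(x)=\infty$. Thus the sets $\{J_tf>0\}$, $t\in[0,s]$, are pairwise disjoint. By \eqref{eA1} and \eqref{eA2}, the term with index $t$ is at most $\HH^s(\{J_tf>0\})$. Hence every finite partial sum is at most $\HH^s(E)$.
\end{proof}

\subsection{Comparison with the lower density}\label{SLD}
The lower density of \cite{EH} is
\[
\Theta_*^t(f,E,x)=\liminf_{r\to0^+}\frac{\HH^t_\infty(f(E\cap B(x,r)))}{\omega_tr^t}.
\]
Inequality \eqref{eQ} below is proved in \cite[Theorem~7.16]{EH} for closed subsets of complete Ahlfors regular spaces. The question raised there is whether it holds for measurable sets and without completeness. Even measurability turns out to be unnecessary.

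\begin{corollary}\label{CD}
Let $0<t\le s$, $E\subset X$, and let $f:E\to Y$ be Lipschitz. If $\HH^s(E)<\infty$, then for $\HH^s$-a.e.\ $x\in E$,
\begin{equation}\label{eL}
J_tf(x)\,\liminf_{r\to0^+}\frac{\HH^s(E\cap B(x,r))}{r^s}\le\omega_{s-t}\omega_t\,\Theta_*^t(f,E,x).
\end{equation}
If $\HH^s$ is a doubling measure on $X$ and $\HH^s(B(x,r))\ge C_Ar^s$ for all $x$ and $r<\diam X$, where $C_A>0$, then for an arbitrary set $E$,
\begin{equation}\label{eQ}
\int_Y^*\HH^{s-t}(E_y)\,d\HH^t(y)\le\frac{\omega_{s-t}\omega_t}{C_A}\int_E\Theta_*^t(f,E,x)\,d\HH^s(x).
\end{equation}
\end{corollary}

\begin{proof}
We keep the notation from the proof of Theorem~\ref{TA}, and write $\lambda(x)$ for the lower limit on the left of \eqref{eL}. The functions $\lambda$ and $\Theta_*^t$ make sense on the completion of $E$. They are Borel, since for any monotone set function $\phi$ the function $x\mapsto\inf_{r<\delta}r^{-p}\phi(B(x,r))$ is upper semicontinuous. They do not change if closed balls are used.

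For positive rationals $a,b,\gamma$ let $A=\tilde E\cap\{j>\gamma,\ \lambda>a,\ \Theta_*^t<b\}$. Take an open set $O\supset A$ and $\delta>0$. By Lemma~\ref{LV}, almost all of $A$ is covered by disjoint closed balls $B_i\subset O$ of radii $r_i<\delta$ such that
\[
\mu(B_i)>ar_i^s,\qquad\HH^t_\infty(f(E\cap B_i))<b\,\omega_tr_i^t.
\]
Cover $f(E\cap B_i)$ by closed sets $V_{ik}$ with $\sum_k\zeta^t(V_{ik})<b\,\omega_tr_i^t$. The closed sets $A_{ik}=B_i\cap f^{-1}(V_{ik})$ cover $E\cap B_i$, hence $\mu$-almost all of $B_i$. Moreover
\[
\sum_{i,k}\zeta^t(f(A_{ik}))\zeta^q(A_{ik})\le b\,\omega_q\omega_t\sum_ir_i^s\le\frac ba\,\omega_q\omega_t\,\mu(O).
\]
By \eqref{eEH}, $\HH^s$-null sets are null for $\Phi^{t,q}$. Letting $\delta\to0^+$ and taking the infimum over $O$, we obtain
\[
\gamma\mu(A)\le\kappa(A)\le\Phi^{t,q}(f,A)\le\frac ba\,\omega_q\omega_t\,\mu(A).
\]
Thus $\mu(A)=0$ whenever $\gamma a>\omega_q\omega_tb$, which is \eqref{eL}.

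To prove \eqref{eQ}, we exhaust $X$ by open balls and so assume that $E$ is bounded. The Lebesgue differentiation theorem for doubling measures \cite[Theorem~1.8]{heinonen}, applied in the original space to a Borel hull of $E$, gives $\lambda\ge C_A$ a.e.\ on $E$. Now combine \eqref{eL} with \eqref{eA1}.
\end{proof}

\section{Proof of Theorem~\ref{TC}}\label{SC}

If $f$ is $1$-Lipschitz, then $\Phi^{h,g}(f,X)\le\HH^{gh}(X)$. So the sufficiency in (a) follows from Lemma~\ref{LI}, and the sufficiency in (b) was proved in Section~\ref{SB}. Theorem~\ref{TH} below shows that $h$ has to be doubling in both (a) and (b). Theorem~\ref{TG} shows that $g$ has to be doubling in (b).

\subsection{Nondoubling gauges on the target}

\begin{theorem}\label{TH}
Let $g,h$ be gauges, with $h$ not doubling. There is a $1$-Lipschitz map $f:X\to Y$ between compact metric spaces such that
\[
\HH^{gh}(X)=0,\qquad\HH^h(Y)=\infty,\qquad\HH^g(f^{-1}(y))=\infty\quad\text{for all }y\in Y.
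\]
\end{theorem}

\begin{proof}
A family of sets is {\em intersecting} if any two of its members meet. We will use the following case of Lov\'asz's theorem \cite{lovasz}: the $n$-element subsets of $[3n]$ cannot be divided into fewer than $n+2$ intersecting families.

Define $P_1=1$, $n_k=4^kP_k$ and $P_{k+1}=\binom{3n_k}{n_k}P_k$. Put $r_0=1$. We choose $r_k>0$ and integers $m_k$ inductively. Since $h$ is not doubling, there is $r_k<r_{k-1}/2$ such that
\[
w_k:=n_kh(r_k)\le h(2r_k),\qquad n_km_1\cdots m_{k-1}\,g(r_k)\le1,
\]
and $w_k\le w_{k-1}$ if $k>1$. Then we take a multiple $m_k$ of $n_k$ with
\begin{equation}\label{eM}
k\le m_1\cdots m_k\,g(r_k)\le2k.
\end{equation}
Let $N_k=\lceil w_k/w_{k+1}\rceil$, and let $V_k$ be the set of pairs $(A,i)$, where $A\subset[3n_k]$ has $n_k$ elements and $i\in[N_k]$. We call $A$ the {\em label} of $(A,i)$. Since $w_k/w_{k+1}\le N_k\le2w_k/w_{k+1}$,
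\begin{equation}\label{eV}
P_k\,\frac{w_1}{w_k}\le\prod_{j<k}|V_j|\le2^{k-1}P_k\,\frac{w_1}{w_k}.
\end{equation}

Let $Y=\prod_kV_k$. If $y$ and $y'$ first differ at place $k$, let $d(y,y')=2r_k$ when the labels of $y_k$ and $y_k'$ are disjoint, and $d(y,y')=r_k$ otherwise. This is a metric, and $Y$ is compact. Let $Z_k=[3n_k]\times[m_k/n_k]$ and $Z=\prod_kZ_k$, with distance $r_{k-1}$ between points that first differ at place $k$. Let $X\subset Y\times Z$ be the compact set of those $(y,z)$ for which, for all $k$, the first entry of $z_k$ belongs to the label of $y_k$. Put $f(y,z)=y$. By a $k$-cylinder we mean a set obtained by fixing the first $k$ coordinates.

Each fiber is a product of sets of cardinalities $m_k$. By \eqref{eM}, its uniform probability measure gives mass at most $g(r_k)/k$ to any subset of diameter $r_k$. Hence $\HH^g(f^{-1}(y))=\infty$.

Fixing $y_1,\dots,y_{k-1}$ and $z_1,\dots,z_k$ divides $X$ into at most $3m_1\cdots m_k\prod_{j<k}|V_j|$ nonempty sets. Within each of them the labels of $y_k$ have a common element, so the diameter is at most $r_k$. By \eqref{eM} and \eqref{eV},
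\[
\HH^{gh}_{r_k}(X)\le6k\cdot2^{k-1}P_k\,\frac{w_1}{w_k}\,h(r_k)=3w_1k2^{-k}\to0.
\]

We claim that if finitely many nonempty open subsets $U_i$ of a $(k-1)$-cylinder of $Y$ cover that cylinder, then $\sum h(U_i)\ge w_k$. Suppose the sum is smaller. Then no $U_i$ has diameter $2r_k$, and fewer than $n_k$ of them have diameter $r_k$. The labels that occur at place $k$ in a set of diameter $r_k$ form an intersecting family. By Lov\'asz's theorem these sets miss some label, and hence they miss $N_k$ of the $k$-cylinders inside our cylinder. Each of the remaining $U_i$ lies in a single $k$-cylinder. Since $N_kw_{k+1}\ge w_k$, a subfamily of $\{U_i\}$ violates the claim for $k+1$. Repeating the argument, we find members of $\{U_i\}$ inside arbitrarily small cylinders. This is impossible, because there are finitely many $U_i$ and each has positive diameter.

A set of diameter less than $r_{k-1}$ lies in one $(k-1)$-cylinder. So compactness, the claim and \eqref{eV} give $\HH^h(Y)\ge w_k\prod_{j<k}|V_j|\ge P_kw_1$ for every $k$. Thus $\HH^h(Y)=\infty$.
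\end{proof}

\subsection{Nondoubling gauges on the fibers}

\begin{theorem}\label{TG}
Let $g,h$ be gauges, with $g$ not doubling. There are a complete separable space $E$, a compact space $Y$ and a $1$-Lipschitz map $f:E\to Y$ such that $\HH^h(Y)=h(1)$ and $\HH^g(E_y)=g(1)$ for all $y\in Y$, but $\Phi^{h,g}(f,E)=\infty$.
\end{theorem}

\begin{proof}
Choose $\rho_k$ with $\rho_0=1$ and $h(\rho_k)=2^{-k}h(1)$. Let $K_h$ be $\{0,1\}^\N$, with distance $\rho_k$ between sequences whose longest common prefix has length $k$. On $K_h$, the measure $\HH^h$ is $h(1)$ times the coin tossing measure, and $\HH^h(V)\le h(V)$ for all $V$. We take $Y=K_h$.

Let $\Sigma$ be the alphabet of pairs $(\tau,n)$, where $\tau$ is a finite binary word and $n\in\N$. To each finite word $u$ over $\Sigma$ we assign $r_u>0$ so that $r_\varnothing=1/2$, $2r_{ua}<r_u$ for $a\in\Sigma$, and
\begin{equation}\label{eG}
\sum_ug(r_u)<\infty,\qquad\sum_{n}g(2r_{u(\tau,n)})=\infty\quad\text{for all $u$ and $\tau$.}
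\end{equation}
This can be done by induction on the length of $u$. Indeed, given $\eps>0$, there are arbitrarily small $r$ with $g(2r)\le1$ and $g(r)\le\eps g(2r)$. A block of $\lceil1/g(2r)\rceil$ copies of $r$ contributes at most $2\eps$ to the first sum and at least $1$ to the second. We use infinitely many blocks for each $(u,\tau)$, with the numbers $\eps$ summable over all blocks.

Let $W=\Sigma^\N$. Suppose $x,x'\in W$ have longest common prefix $u$, followed by $(\tau,n)$ and $(\tau',n')$. Let $d(x,x')=r_u$ if one of $\tau,\tau'$ is a prefix of the other, and $d(x,x')=2r_u$ otherwise. The space $W$ is complete and separable. Let $E_0\subset W\times Y$ be the closed set of those $(x,y)$ for which, in every letter $(\tau,n)$ of $x$, the word $\tau$ is a prefix of $y$. Put $f(x,y)=y$. The points of a fiber that begin with $u$ form a set of diameter at most $r_u$. By \eqref{eG}, all fibers of $E_0$ are $\HH^g$-null.

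We claim that $\Phi^{h,g}(f,E_0)=\infty$. Otherwise $E_0$ is covered by nonempty sets $A_i$ of diameter less than $1/2$ with $\sum h(f(A_i))g(A_i)<\infty$. Let $U_i$ be the projection of $A_i$ to $W$, and let $I(y)=\{i:y\in\overline{f(A_i)}\}$. Integrating over $Y$, we see that
\begin{equation}\label{eY}
\sum_{i\in I(y)}g(U_i)<\infty
\end{equation}
for a.e.\ $y$. If $U_i$ is not a singleton, its {\em root} $u_i$ is the longest common prefix of its points. It is a nonempty word, because $\diam U_i<r_\varnothing$. Call $U_i$ {\em thick} if $\diam U_i=2r_{u_i}$, and {\em thin} if $\diam U_i=r_{u_i}$. In a thin set, the words $\tau$ in the letters that immediately follow $u_i$ are all prefixes of a single point $y^i\in Y$. Fix $y$ that satisfies \eqref{eY} and differs from every $y^i$. From now on consider only the sets $U_i$ with $i\in I(y)$.

We construct $x\in W$ letter by letter, so that no prefix of $x$ is the root of a thick set. Suppose the prefix $u$ of length $k-1$ has been chosen. By \eqref{eY}, only finitely many sets have root $u$, and they are thin. Choose a prefix $\tau$ of $y$ that is not a prefix of any of their points $y^i$. By \eqref{eG} and \eqref{eY}, there are infinitely many $n$ for which $u(\tau,n)$ is not the root of a thick set. Take one such $(\tau,n)$ as the next letter. If $U_k$ is a singleton, we also make sure that its point does not begin with $u(\tau,n)$.

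Then $(x,y)\in E_0$, so $x\in U_i$ for some $i\in I(y)$. By construction $U_i$ is not a singleton, so its root is a prefix of $x$. Hence $U_i$ is thin, and the letter of $x$ that follows $u_i$ shows that $x\notin U_i$. This contradiction proves the claim.

Finally, let $E$ be the disjoint union of $E_0$ and $K_g\times Y$, with distance $1$ between points in different parts, and let $f$ be the projection to $Y$ on both parts. All fibers now have measure $g(1)$, and $\Phi^{h,g}(f,E)=\infty$.
\end{proof}

\end{document}
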